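\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}

\title{Density of $C_{2t+1}$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_{2t+1}$-critical} if it is subgraph-minimal with no homomorphism to the cycle $C_{2t+1}$.
We show that such a graph with $n$ vertices and maximum degree $\Delta$ has at least $\frac{(2t+1)(n-1)+\Delta}{2t}$ edges,
and that $\Delta$ can be replaced by $\max(\Delta,4)$ except for cycles and an explicit list of subdivisions of $K_4$.
For $t=2$, this contains the theorem of Dvořák and Postle, with a computer-free proof, and improves it whenever $\Delta\ge 5$.
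For $t=3$, it raises the best known density from $17/15$ to $7/6$, and for general $t$ from $1+\frac{1}{4t}$ to $1+\frac{1}{2t}$,
which is optimal up to $O(t^{-3})$. For every $t$, infinitely many graphs attain the bound.
\end{abstract}

\section{Introduction}

Let $k$ and $d$ be integers with $k>2d\ge 2$. A \emph{$(k,d)$-coloring} of a graph $G$ is a function $\varphi:V(G)\to\Z_k$ such that
$\varphi(v)-\varphi(u)\in\{d,\ldots,k-d\}$ for each edge $uv$. It exists exactly when the circular chromatic number of $G$ is at most $k/d$.
We call $G$ \emph{$(k,d)$-critical} if all its proper subgraphs are $(k,d)$-colorable and $G$ is not.
A $(2t+1,t)$-coloring is the same thing as a homomorphism to $C_{2t+1}$, and in this case we speak of \emph{$C_{2t+1}$-critical} graphs.
We write $n(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$.

Interest in the density of these graphs comes from the planar case of a conjecture of Jaeger, which asserts that planar graphs of girth at least $4t$ map to $C_{2t+1}$.
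Dvořák and Postle~\cite{dp} proved that $e(G)\ge\frac{5n(G)-2}{4}$ for every $C_5$-critical graph $G\neq C_3$,
with equality for just two graphs $E_1$ and $E_2$. Their proof uses discharging and a computer search.
They conjectured the case $t=2$ of the following bound, which Postle and Smith-Roberge~\cite{psr} later proposed in general.

\begin{question}\label{q-main}
Does every $C_{2t+1}$-critical graph $G$ satisfy
$$e(G)\ge\frac{t(2t+3)n(G)-(t+1)(2t-1)}{2t^2+2t-1}\,?$$
\end{question}

For $t=1$, the answer is positive by a theorem of Kostochka and Yancey~\cite{ky}. For $t=2$, we know of no improvement on~\cite{dp}.
Postle and Smith-Roberge~\cite{psr} proved that $e(G)\ge\frac{17n(G)-2}{15}$ for $C_7$-critical graphs other than $C_3$ and $C_5$,
and that $e(G)\ge(1+\frac1{4t})n(G)+\frac1{3t}$ for $C_{2t+1}$-critical graphs other than cycles.
When the girth is at least $6t-2$, Borodin et al.~\cite{bkkw} found a subgraph of density at least $1+\frac{3}{10t-4}$.
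More is known for planar graphs, where one can pass to flows in the dual: by recent work of Jafari~\cite{jafari} and Naserasr~\cite{naserasr},
planar graphs of odd girth at least $4t+3$ map to $C_{2t+1}$.

We prove a density bound for all $t$, with no assumption on girth or embedding.

\begin{theorem}\label{thm-simple}
For every $t\ge 1$, every $C_{2t+1}$-critical graph $G$ satisfies
$$e(G)\ge\frac{(2t+1)(n(G)-1)+\Delta(G)}{2t}.$$
\end{theorem}

The coefficient of $n(G)$ differs from the one in Question~\ref{q-main} by only $\frac{1}{2t(2t^2+2t-1)}$.
Both bounds are attained by the following graphs, which are special cases of the examples in~\cite{dp,psr}.
Start with $K_{2t+2}$ and a vertex $z$ in it, and repeatedly take the Haj\'os join with a new copy of $K_{2t+2}$, always identifying at $z$.
The result $F$ is minimal non-$(2t+1)$-colorable, and all its vertices except $z$ have degree $2t+1$.
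Replace each edge of $F$ by a path of length $2t-1$. In a homomorphism to $C_{2t+1}$, such a path requires precisely that its ends get different colors,
so the resulting graph $G$ is $C_{2t+1}$-critical. Moreover,
$$2t\,e(G)-(2t+1)(n(G)-1)=2e(F)-(2t+1)(n(F)-1)=\deg(z)=\Delta(G).$$

Euler's formula turns Theorem~\ref{thm-simple} into a statement on embedded graphs.

\begin{corollary}\label{cor-surf}
Every projective-planar graph of girth at least $4t+2$ has a homomorphism to $C_{2t+1}$.
A $C_{2t+1}$-critical graph of Euler genus $g$ and girth at least $4t+3$ has at most $2t(4t+3)(g-1)$ vertices.
\end{corollary}
\begin{proof}
Let $G$ be $C_{2t+1}$-critical, of Euler genus $g$ and girth at least $\gamma$.
Since $G$ is connected and is not a tree, Euler's formula gives $(\gamma-2)e(G)\le\gamma(n(G)-2+g)$.
For $\gamma=4t+2$, Theorem~\ref{thm-simple} then yields $\Delta(G)\le(2t+1)(g-1)$, and thus $g\ge 2$.
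For $\gamma=4t+3$, it yields $(4t+1)(2t+1)(n(G)-1)<2t(4t+3)(n(G)-2+g)$, that is, $n(G)-1<2t(4t+3)(g-1)$.
\end{proof}

For $t=3$, this lowers the girth required in the projective plane from $17$ (see~\cite{psr}) to $14$.

We strengthen Theorem~\ref{thm-simple} in two ways. Given $k$ and $d$, define the \emph{potential} of a graph by $p(G)=k\,n(G)-2d\,e(G)$.
For $X\subseteq V(G)$, let $p(X)=p(G[X])$, let $E(X)$ be the edge set of $G[X]$, and let $\partial(X)$ be the number of edges with exactly one end in $X$.

\begin{theorem}\label{thm-local}
If $G$ is $(k,d)$-critical, then $p(G)\le p(X)-\partial(X)$ for every non-empty set $X\subseteq V(G)$.
In particular, $p(G)\le k-\Delta(G)$.
\end{theorem}

Theorem~\ref{thm-simple} is the last inequality with $(k,d)=(2t+1,t)$.
For odd cycles, Theorem~\ref{thm-local} was known when $V(G)\setminus X$ consists of one vertex~\cite{zhu}, or one $(2t+1)$-cycle~\cite{psr},
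together with the paths of degree two vertices leaving it.

Next, let $\EE_t$ be the set of graphs obtained from $K_4$ on the vertex set $\{1,2,3,4\}$ by choosing positive integers with $a_1+a_2+a_3+a_4=2t+2$
and replacing each edge $ij$ by a path of length $2t+1-a_i-a_j$.

\begin{theorem}\label{thm-except}
If a $(k,d)$-critical graph $G$ is neither a cycle nor a subdivision of $K_4$, then $p(G)\le k-4$.
For $(k,d)=(2t+1,t)$, the critical graphs other than cycles with $p(G)\ge k-3$ are exactly the members of $\EE_t$.
\end{theorem}

The set $\EE_2$ consists of $E_1$ and $E_2$, which arise from $6=3+1+1+1$ and $6=2+2+1+1$.
Thus Theorem~\ref{thm-except} contains the main theorem of~\cite{dp} in its stronger form.
Taking for $X$ the set of vertices of degree at least five in Theorem~\ref{thm-local}, we obtain the following improvement of it.

\begin{corollary}\label{cor-five}
Let $G\not\in\{C_3,E_1,E_2\}$ be a $C_5$-critical graph. Then $4e(G)\ge 5n(G)-1$, and if $\Delta(G)\ge 5$, then
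$$4e(G)\ge 5n(G)+\sum_{v\in V(G)}\max(\deg(v)-5,\,0).$$
\end{corollary}

We stress that for $t=2$ the gain lies in the degree term. We do not improve the coefficient $5/4$ for graphs of maximum degree at most five,
and Question~\ref{q-main} remains open for $t\ge2$.
For an application outside odd cycles, Theorem~\ref{thm-except} shows that a $4$-critical graph $G\ne K_4$ with no $(7,2)$-coloring has at least $\frac{7n(G)-3}{4}$ edges,
improving the density $17/10$ obtained by Moore~\cite{moore}.

Our starting point is the approach of Jafari~\cite{jafari} to modular orientations. He solves a real relaxation by an approximation lemma
of Alon, Buci\'c and Davies (see~\cite[Section~2]{jafari}) and then rounds. We do the same for colorings in place of flows.
The first assertion of Lemma~\ref{lemma-closest} below is a weighted graphic case of their lemma, and we claim no novelty for it.
We prove it by an extremal argument in the style of Bang~\cite{bang}, because we need to control the cases of equality.
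We also use the contraction of colored subgraphs from the potential method of~\cite{ky,dp}.

Two further steps give the exact bounds. First, rounding tolerates an error of less than one color along each cycle, and we can choose where to spend this allowance
(Jafari uses a related parity gap on cuts for $3$-flow-critical graphs). Spending it at a single vertex proves Theorem~\ref{thm-local} in Section~\ref{sec-shift}.
Second, we break ties in the extremal argument by a strongly connected orientation. This proves Theorem~\ref{thm-except} in Section~\ref{sec-except}.

\section{The properties of shifted graphs}\label{sec-shift}

Fix $k>2d\ge2$ and let $s=k/2-d>0$. In this section, graphs may have parallel edges but no loops, and two parallel edges form a cycle.
Each edge gives rise to two opposite \emph{arcs} $a$ and $\bar a$. A function $f$ on the arcs is \emph{antisymmetric} if $f(\bar a)=-f(a)$ for all $a$.
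The \emph{gradient} of a real function $x$ on the vertices is given by $\nabla x(a)=x(v)-x(u)$ for an arc $a$ from $u$ to $v$.
A \emph{directed cycle} is the set of arcs obtained by traversing a cycle in one direction.
For a function $f$ and a set $S$, we write $f(S)$ for the sum of $f$ over $S$.

As in the group colorings of Jaeger et al.~\cite{jlpt}, we allow each edge constraint to be translated.
A \emph{shifted graph} is a graph $G$ with an antisymmetric integer function $c$ on its arcs.
A \emph{coloring} of it is a function $\varphi:V(G)\to\Z$ such that for every arc $a$, the number $\nabla\varphi(a)-c(a)$ is congruent modulo $k$ to one of $d,\ldots,k-d$.
Subgraphs inherit $c$, and $G$ is \emph{critical} if it has no coloring while all its proper subgraphs do.
Ordinary graphs correspond to $c=0$.
Adding a constant to a coloring gives a coloring, and this implies the following.

\begin{observation}\label{obs-bridge}
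A critical shifted graph is connected, has no bridge, and has minimum degree at least two.
\end{observation}

Shifts allow us to replace a colored subgraph by a single vertex. Let $X\ne\emptyset$, and let $\psi$ be a coloring of $G[X]$, extended by $0$ outside $X$.
To \emph{contract} $X$, delete $E(X)$, identify $X$ to one vertex, and give the remaining arcs the shift $c-\nabla\psi$.
We denote the result by $G/X$. The shifts of edges with no end in $X$ do not change, so several disjoint sets can be contracted in turn.
If $\varphi$ is a coloring of $G/X$, viewed as a function on $V(G)$ that is constant on $X$, then $\varphi+\psi$ is a coloring of $G$.

\begin{observation}\label{obs-contract}
If $G/X$ has a coloring, then so does $G$.
\end{observation}

We now introduce the relaxation. A \emph{residual} of $G$ is a function
$$r=\nabla x-c-km,$$
where $x$ is a real function on the vertices and $m$ is an antisymmetric function with values in $\Z+\frac12$.
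The next lemma is the classical rounding argument of Minty~\cite{minty}.

\begin{lemma}\label{lemma-round}
If a connected shifted graph $G$ has a residual $r$ such that $r(C)<s|C|+1$ for every directed cycle $C$, then $G$ has a coloring.
\end{lemma}
\begin{proof}
Let $r=\nabla x-c-km$, and give each arc $a$ the length $\lambda(a)=s+c(a)+km(a)$.
This is an integer, since $s+km(a)=k(m(a)+\frac12)-d$.
For a directed cycle $C$, we have $\lambda(C)=s|C|-r(C)>-1$, and thus $\lambda(C)\ge0$.
Also $\lambda(a)+\lambda(\bar a)=2s>0$. Hence no closed walk has negative length.

Let $\varphi(v)$ be the least length of a walk from a fixed vertex to $v$. Then $\varphi$ is integral and $\nabla\varphi\le\lambda$.
Applying this to $a$ and $\bar a$ gives $|\nabla\varphi(a)-c(a)-km(a)|\le s$.
Since $km(a)\in k/2+k\Z$, the function $\varphi$ is a coloring.
\end{proof}

To find good residuals, we need two standard facts about a connected graph $G$.
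Let $P(G)$ be the convex hull of the incidence vectors $\mathbf 1_T$ of the spanning trees $T$ of $G$.
By a theorem of Edmonds~\cite{edmonds}, a non-negative function $h$ on $E(G)$ is a convex combination of incidence vectors of forests if and only if
\begin{equation}\label{eq-forest}
h(E(X))\le|X|-1\quad\text{for every non-empty }X\subseteq V(G).
\end{equation}
Hence each such $h$ is coordinatewise at most some point of $P(G)$, and it belongs to $P(G)$ exactly when $h(E(G))=n(G)-1$.

Given positive edge weights $w$, define an inner product of antisymmetric functions by
$\langle f,g\rangle=\sum_e w(e)f(a_e)g(a_e)$, where $a_e$ is either arc of $e$.
Choose a random spanning tree $T$ with probability proportional to $\prod_{e\in T}w(e)$.
Kirchhoff's formula (see~\cite[Chapters~2 and~4]{lp}) states that
\begin{equation}\label{eq-kirch}
\Pr[e\in T]=w(e)\max_{\nabla x\neq0}\frac{\nabla x(a_e)^2}{\|\nabla x\|^2};
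\end{equation}
the maximum is the effective resistance between the ends of $e$.

\begin{lemma}\label{lemma-closest}
Let $G$ be a connected shifted graph and let $h$ lie in the relative interior of $P(G)$. Then $G$ has a residual $r$ such that
\begin{equation}\label{eq-res}
r(a)\le\frac k2\,(1-h(e))
\end{equation}
for every edge $e$ and both its arcs $a$.
Moreover, given a strongly connected orientation $D$ of $G$, we can choose $r$ so that (\ref{eq-res}) is strict for all arcs not in $D$.
\end{lemma}
\begin{proof}
We first choose $w$ so that $\Pr[e\in T]=h(e)$ for every $e$; these are the maximum entropy weights, as used for example in~\cite{agmos}.
Let $L$ be the linear span of the vectors $\mathbf 1_T-h$. Their convex hull contains a neighborhood of $0$ in $L$.
Hence the function $\gamma\mapsto\sum_T\exp(\gamma\cdot(\mathbf 1_T-h))$ tends to infinity on $L$, and it attains its minimum over $L$ at some $\gamma$.
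Its derivative there is the vector $\sum_T\exp(\gamma\cdot(\mathbf 1_T-h))(\mathbf 1_T-h)$, which both belongs to $L$ and is orthogonal to $L$, and so is zero.
Thus the weights $w(e)=\exp(\gamma(e))$ are as required.

Let $\Pi$ be the orthogonal projection onto the orthogonal complement of the space of gradients.
For an arc $a$ of an edge $e$, let $\chi_a$ be $1$ on $a$, $-1$ on $\bar a$, and $0$ elsewhere.
Since $\langle\chi_a,\nabla x\rangle=w(e)\nabla x(a)$, formula (\ref{eq-kirch}) shows that the projection of $\chi_a$ onto the gradients has squared norm $w(e)h(e)$.
Therefore,
$$\|\Pi\chi_a\|^2=w(e)(1-h(e)).$$

Let $R$ be the set of the functions $-\Pi(c+km)$, where $m$ is antisymmetric with values in $\Z+\frac12$. Each member of $R$ is a residual.
A function in the image of $\Pi$ is determined by its sums over directed cycles, and for members of $R$ these sums lie in $\frac12\Z$.
Hence every bounded set contains only finitely many members of $R$, and the set $R_0$ of those of minimum norm is finite and non-empty.

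Let $r\in R_0$. Replacing $m$ by $m+\chi_a$ shows that $r-k\Pi\chi_a\in R$. Since $\langle r,\Pi\chi_a\rangle=\langle r,\chi_a\rangle=w(e)r(a)$, we have
$$0\le\|r-k\Pi\chi_a\|^2-\|r\|^2=k\,w(e)\bigl(k(1-h(e))-2r(a)\bigr).$$
This proves (\ref{eq-res}), and shows that in the case of equality, $r-k\Pi\chi_a\in R_0$.

For the last assertion, let $Y(f)$ be the sum of $f(C)$ over all directed cycles $C$ contained in $D$.
The linear functional $Y$ vanishes on gradients, and so $Y(\Pi f)=Y(f)$.
Every arc of $D$ lies in a directed cycle of $D$, and thus $Y(\chi_a)<0$ for each arc $a$ not in $D$.
Choose $r\in R_0$ with $Y(r)$ maximum. If equality held in (\ref{eq-res}) for an arc $a$ not in $D$,
then $r-k\Pi\chi_a$ would be a member of $R_0$ with a larger value of $Y$.
\end{proof}

Together, the two lemmas give a sufficient condition for colorability.

\begin{lemma}\label{lemma-crit}
Let $G$ be a shifted graph and let $\eta:E(G)\to[0,2]$. Suppose that
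\begin{itemize}
\item $\eta(E(C))<2$ for every cycle $C$, and
\item $p(X)+\eta(E(X))\ge k$ for every non-empty $X\subseteq V(G)$.
\end{itemize}
Then $G$ has a coloring.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected. Let $h_0=(2d-\eta)/k\ge0$. Then
\begin{equation}\label{eq-h}
h_0(E(X))=|X|-\frac{p(X)+\eta(E(X))}{k},
\end{equation}
and so $h_0$ satisfies (\ref{eq-forest}). The relative interior of $P(G)$ is dense in $P(G)$, and hence for each $\varepsilon>0$ it contains a point $h\ge h_0-\varepsilon$.
Lemma~\ref{lemma-closest} gives a residual with $r(a)\le s+\eta(e)/2+k\varepsilon/2$ for every arc $a$ of every edge $e$.
If $\varepsilon$ is small enough, then $r(C)<s|C|+1$ for all directed cycles $C$, and Lemma~\ref{lemma-round} applies.
\end{proof}

We prove Theorem~\ref{thm-local} for all critical shifted graphs, as this generality is needed in the next section.

\begin{proof}[Proof of Theorem~\ref{thm-local}]
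Let $G$ be a critical shifted graph. Among the non-empty sets $A\subseteq V(G)$ minimizing $p(A)-\partial(A)$, choose a largest one.
It suffices to show that $A=V(G)$, so suppose otherwise.

Consider a non-empty set $B\subseteq V(G)\setminus A$, and let $e(A,B)$ be the number of edges between $A$ and $B$.
We have $p(A\cup B)=p(A)+p(B)-2d\,e(A,B)$ and $\partial(A\cup B)\ge\partial(A)-e(A,B)$. By the choice of $A$ and integrality,
\begin{equation}\label{eq-B}
p(B)-(2d-1)e(A,B)\ge1.
\end{equation}

Choose a partition $B_1,\ldots,B_q$ of $V(G)\setminus A$ into any number of non-empty parts so that $\sum_i(p(B_i)-k)$ is minimum.
A single vertex has potential $k$, and thus $p(B_i)\le k$ for all $i$, as otherwise we could split $B_i$ into singletons.
Each of $A,B_1,\ldots,B_q$ induces a proper subgraph of $G$, which has a coloring.
Contract these sets to vertices $z,b_1,\ldots,b_q$. Let $G'$ be the resulting shifted graph, and let $p'$ denote the potential of vertex sets in $G'$.

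Let $I\subseteq\{1,\ldots,q\}$ be non-empty, let $X=\{b_i:i\in I\}$, and let $B=\bigcup_{i\in I}B_i$. Then
\begin{equation}\label{eq-part}
p'(X)=p(B)-\sum_{i\in I}(p(B_i)-k)\ge\max(k,p(B)).
\end{equation}
Here, the bound $k$ holds because merging the parts $B_i$ with $i\in I$ does not improve the partition, and the bound $p(B)$ holds because $p(B_i)\le k$.

Let $\delta=1/e(G)$, and let $\eta$ be $1-\delta$ on the edges of $G'$ incident with $z$ and $0$ on all other edges.
Every cycle of $G'$ has weight at most $2-2\delta$.
The second condition of Lemma~\ref{lemma-crit} is trivial for $\{z\}$, and it holds for $X$ by (\ref{eq-part}).
For $X\cup\{z\}$, inequalities (\ref{eq-part}) and (\ref{eq-B}) give
\begin{align*}
p'(X\cup\{z\})+\eta(E(X\cup\{z\}))&=k+p'(X)-(2d-1+\delta)e(A,B)\\
&\ge k+1-\delta\,e(A,B)\ge k.
\end{align*}
Hence $G'$ has a coloring. By Observation~\ref{obs-contract}, so does $G$, which is a contradiction.
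\end{proof}

Since critical graphs are connected and deleting edges increases the potential, we get the following.

\begin{corollary}\label{cor-proper}
If $H$ is a non-empty proper subgraph of a critical shifted graph $G$, then $p(H)>p(G)$.
\end{corollary}

\section{The exceptional graphs}\label{sec-except}

In the three lemmas of this section, $G$ is a $(k,d)$-critical graph (so $c=0$) that is not a cycle and satisfies $p(G)\ge k-3$.
By Observation~\ref{obs-bridge} and Theorem~\ref{thm-local}, we have $\Delta(G)=3$ and $p(G)=k-3$.
Since $G$ has no bridge, it is a subdivision of a connected, bridgeless and loopless cubic multigraph $G_0$.
As in~\cite{dp}, the paths of $G$ corresponding to the edges of $G_0$ are called \emph{strings}. Let $N=n(G_0)$.

Among the three paths of a theta graph, two have the same parity, and the longer of them can be folded onto the other.
Hence a theta graph has a homomorphism to one of its cycles and is not critical. It follows that $N\ge4$.

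\begin{lemma}\label{lemma-gap}
Let $X$ be a non-empty proper subset of $V(G)$. If $p(X)<k$, then $p(X)=k-1$ and all edges outside $E(X)$ belong to a single string.
\end{lemma}
\begin{proof}
We have $\partial(X)\ge2$, and so Theorem~\ref{thm-local} gives $p(X)=k-1$.
By Observation~\ref{obs-contract}, the shifted graph $G/X$ has a critical subgraph $W$.
It contains the contracted vertex, as otherwise it would be a proper subgraph of $G$.
Let $H$ be the subgraph of $G$ obtained from $W$ by replacing this vertex by $G[X]$. By Theorem~\ref{thm-local} applied to $W$,
$$p(H)=p(X)+p(W)-k\le k-1-\Delta(W)\le k-3=p(G).$$
Corollary~\ref{cor-proper} implies that $H=G$, and hence $\Delta(W)=2$.
Thus $G/X=W$ is a cycle. All vertices outside $X$ have degree two in $G$, and so the edges of this cycle lie in one string.
\end{proof}

We now spread the rounding allowance evenly over the vertices of degree three, so that only a cycle through all of them can obstruct the rounding.

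\begin{lemma}\label{lemma-ham}
Every strongly connected orientation of $G_0$ contains a directed Hamiltonian cycle.
Moreover, it can be chosen so that $k$ divides $(k-2d)|C|+2$, where $C$ is the corresponding cycle of $G$.
\end{lemma}
\begin{proof}
Orienting each string as its edge in $G_0$ gives a strongly connected orientation $D$ of $G$.
For $e\in E(G)$, let $\eta(e)$ be the number of ends of $e$ of degree three, divided by $N$.
Every string has weight $2/N$, and $\eta(E(G))=3$. Let $h=(2d-\eta)/k$. Then $h>0$, and $h(E(G))=n(G)-1$ as in (\ref{eq-h}).

We claim that $p(X)+\eta(E(X))>k$ whenever $2\le|X|<n(G)$. This is clear if $p(X)>k$.
If $p(X)=k$, then $G[X]$ is not a forest, because $k>2d$ and $|X|\ge2$. It therefore contains a whole string, and $\eta(E(X))>0$.
If $p(X)<k$, then Lemma~\ref{lemma-gap} gives $p(X)=k-1$ and $\eta(E(X))\ge3-2/N>1$.
Hence (\ref{eq-forest}) is strict for all these sets $X$, and $h$ lies in the relative interior of $P(G)$.

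By Lemma~\ref{lemma-closest}, there is a residual $r$ with $r(a)\le s+\eta(e)/2$ for every arc $a$ of every edge $e$, where the inequality is strict for arcs not in $D$.
Since $G$ has no coloring, Lemma~\ref{lemma-round} gives a directed cycle $C$ with $r(C)\ge s|C|+1$.
If $C$ consists of $j$ strings, then $j\le N$ and $r(C)\le s|C|+j/N$.
Consequently, $j=N$, every arc of $C$ belongs to $D$, and $r(C)=s|C|+1$.
Finally, $r=\nabla x-km$, and so $(k-2d)|C|+2=2r(C)=-k\cdot2m(C)$ is a multiple of $k$.
\end{proof}

Gr\"otschel and Harary~\cite{gh} determined the simple graphs all of whose strongly connected orientations are Hamiltonian.
Since $G_0$ may have parallel edges, we argue directly.

\begin{lemma}\label{lemma-k4}
The graph $G_0$ is $K_4$.
\end{lemma}
\begin{proof}
Being connected and bridgeless, $G_0$ has a strongly connected orientation, and thus it is Hamiltonian by Lemma~\ref{lemma-ham}.
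Let $K=v_1\ldots v_N$ be any Hamiltonian cycle of $G_0$, with indices taken modulo $N$.
The edges outside $K$, which we call \emph{chords}, form a perfect matching.

Suppose first that every chord joins consecutive vertices of $K$. Since $N\ge4$, there are two vertex-disjoint pairs of parallel edges in $G_0$.
Pick one edge of $G$ from each of the four corresponding strings, and let $\eta$ be $3/4$ on these edges and $0$ elsewhere.
A cycle containing two parallel strings contains no other string, so every cycle has weight at most $3/2$.
We have $p(G)+\eta(E(G))=k$. By Lemma~\ref{lemma-gap}, each non-empty proper subset $X$ with $p(X)<k$ satisfies $p(X)+\eta(E(X))\ge k-1+9/4$.
Hence $G$ has a coloring by Lemma~\ref{lemma-crit}, a contradiction.

Thus some chord $v_iv_j$ has non-consecutive ends. List the vertices in the order
$$v_i,\ v_{i-1},\ldots,v_{j+1},\ v_{i+1},\ldots,v_{j-1},\ v_j.$$
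Orient this chord from $v_j$ to $v_i$, and every other edge from its earlier end to its later end.
Both paths of $K$ from $v_i$ to $v_j$ are directed, so the orientation is strongly connected.
A directed Hamiltonian cycle has to visit the vertices in the listed order. By Lemma~\ref{lemma-ham}, $v_{i+1}v_{j+1}$ is an edge,
and it is again a chord with non-consecutive ends. By iteration, $v_{i+l}v_{j+l}$ is a chord for every $l$.
Taking $l=j-i$ and using that $v_j$ is incident with just one chord, we get $2(j-i)\equiv0\pmod N$.
Therefore, every chord of every Hamiltonian cycle of $G_0$ joins antipodal vertices of that cycle.

Let $N=2q$. If $q=2$, then $G_0=K_4$. If $q\ge3$, then
$$v_2v_3\ldots v_{q+1}\,v_1\,v_Nv_{N-1}\ldots v_{q+2}$$
is another Hamiltonian cycle, on which the ends of the chord $v_3v_{q+3}$ are at distance three. Hence $q=3$ and $G_0=K_{3,3}$.
However, $K_{3,3}$ has a strongly connected orientation in which all directed cycles have length four:
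take a directed $4$-cycle and duplicate two adjacent vertices. This contradicts Lemma~\ref{lemma-ham}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-except}]
The first assertion follows from Lemma~\ref{lemma-k4}. Let now $(k,d)=(2t+1,t)$, and let $G$ be a critical graph other than a cycle with $p(G)\ge k-3$.
Then $G$ is a subdivision of $K_4$ and $p(G)=k-3$. Since $n(G)=e(G)-2$, we get $e(G)=3k-3$.

If we orient a $4$-cycle of $K_4$ cyclically and its diagonals arbitrarily, then it is the only directed Hamiltonian cycle.
By Lemma~\ref{lemma-ham}, each of the three subdivided $4$-cycles of $G$ has length congruent to $-2$ modulo $k$.
None has length $k-2$, since odd cycles shorter than $k$ do not map to $C_k$.
Their lengths add up to $2e(G)=6k-6$, and so each has length exactly $2k-2$.

Let $T_i$ be the subdivided triangle avoiding the vertex $i$ of $K_4$, and let $\ell_{ij}$ be the length of the string between $i$ and $j$.
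Whenever $\{i,j,i',j'\}=\{1,2,3,4\}$, we have
\begin{equation}\label{eq-tri}
|T_{i'}|+|T_{j'}|=2\ell_{ij}+2k-2.
\end{equation}
Hence the four cycles $T_i$ have the same parity. As $G$ is not bipartite, they are odd, and by criticality they have length at least $k$.
Write $|T_i|=k-2+2a_i$ with integers $a_i\ge1$. From $\sum_i|T_i|=2e(G)$ we get $\sum_ia_i=k+1$, and then (\ref{eq-tri}) gives $\ell_{ij}=k-a_i-a_j$.
Thus $G\in\EE_t$.

Conversely, let $G\in\EE_t$. Then $e(G)=3k-3$ and $p(G)=k-3$. The subdivided triangles are odd and of length at least $k$, and the subdivided $4$-cycles have length $2k-2$.
Deleting any edge leaves a theta graph with pendant paths, which maps to one of its cycles and hence to $C_k$.
Suppose that $G$ itself maps to $C_k$. A directed cycle $C$ of $G$ then has a winding number $\omega$ with $k|\omega|\le|C|$ and $\omega\equiv|C|\pmod2$.
Orient $T_1,\ldots,T_4$ coherently as the faces of a drawing of $G$ in the sphere, and let $\omega_1,\ldots,\omega_4$ be their winding numbers, which are odd.
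For $i\ne j$, the sum $\omega_i+\omega_j$ is the winding number of a cycle of length $2k-2$, and so it is zero.
This forces $\omega_1=\omega_2=\omega_3=0$, a contradiction. Therefore, $G$ is $C_{2t+1}$-critical.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agmos} A.~Asadpour, M.~X. Goemans, A.~Madry, S.~Oveis Gharan, and A.~Saberi,
\emph{An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem}, Oper. Res. 65 (2017).

\bibitem{bang} T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951).

\bibitem{bkkw} O.~V. Borodin, S.-J. Kim, A.~V. Kostochka, and D.~B. West,
\emph{Homomorphisms from sparse graphs with large girth}, J. Combin. Theory Ser. B 90 (2004).

\bibitem{dp} Z.~Dvořák and L.~Postle, \emph{Density of $5/2$-critical graphs}, Combinatorica 37 (2017); arXiv:1411.6668.

\bibitem{edmonds} J.~Edmonds, \emph{Matroids and the greedy algorithm}, Math. Programming 1 (1971).

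\bibitem{gh} M.~Gr\"otschel and F.~Harary, \emph{The graphs for which all strong orientations are Hamiltonian}, J. Graph Theory 3 (1979).

\bibitem{jlpt} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi,
\emph{Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow properties}, J. Combin. Theory Ser. B 56 (1992).

\bibitem{jafari} A.~Jafari, \emph{The modular Nash--Williams theorem}, arXiv:2610.07034.

\bibitem{ky} A.~Kostochka and M.~Yancey, \emph{Ore's conjecture on color-critical graphs is almost true}, J. Combin. Theory Ser. B 109 (2014).

\bibitem{lp} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{minty} G.~J. Minty, \emph{A theorem on $n$-coloring the points of a linear graph}, Amer. Math. Monthly 69 (1962).

\bibitem{moore} B.~Moore, \emph{Sparse $4$-critical graphs have low circular chromatic number}, arXiv:2007.15556.

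\bibitem{naserasr} R.~Naserasr, \emph{Jaeger conjecture and Jaeger--Zhang conjecture}, arXiv:2611.08862.

\bibitem{psr} L.~Postle and E.~Smith-Roberge, \emph{On the density of $C_7$-critical graphs}, Combinatorica 42 (2022); arXiv:1903.04453.

\bibitem{zhu} X.~Zhu, \emph{Circular chromatic number of planar graphs of large odd girth}, Electron. J. Combin. 8 (2001).

\end{thebibliography}

\end{document}
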